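\documentclass[leqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Ss}{\mathfrak S}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\En}{\mathcal E}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sort}{\operatorname{sort}}
\newcommand{\defn}[1]{\textsl{#1}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\title{Short swaps: correlation inequalities between weak and Bruhat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of permutations of size $n$ is a $t$-up-set if it is closed under exchanging two increasing entries at distance at most $t$. Johnson, Leader, and Long (2020) showed that two $1$-up-sets of density $1/2$ can be almost disjoint, and asked whether two $t$-up-sets of positive density must meet in positive density when $t$ is linear in $n$. We prove that they must, and that this already holds for $t=3$. We also show that the covariance of two $t$-up-sets is at least $-C(\log t)^2/t$ for every $n$, so that the Harris--Kleitman inequality holds asymptotically as soon as $t$ tends to infinity. Both proofs rest on the decomposition of permutations into shuffles which underlies the middle orders of Schwob (2026).
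\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Harris--Kleitman inequality~\cite{Har60,Kle66} states that two up-sets of a boolean lattice are positively correlated, and the FKG inequality~\cite{FKG71} extends it to all finite distributive lattices. The two classical orders on permutations, the weak order and the Bruhat order~\cite{BjBr05}, are not distributive lattices, and Johnson, Leader, and Long~\cite{JLL20} found that they behave in opposite ways. Up-sets $A,B$ of the Bruhat order satisfy $\mu(A\cap B)\ge\mu(A)\mu(B)$ for the uniform measure $\mu$. This inequality was recently used by Christo and Michelen~\cite{ChMi26} to estimate the probability that two permutations are comparable. The weak order, on the other hand, has two up-sets of measure $1/2$ whose intersection has measure $o(1)$.

One passes from the first of these orders to the second by allowing exchanges of entries at distance at most $t$, with $t$ going from $1$ to $n-1$. The resulting posets are the type $A$ case of the intermediate orders of Carnevale, Dyer, and Sentinelli~\cite{CDS22}, and their up-sets are called $t$-up-sets. Johnson, Leader, and Long asked whether some correlation survives when $t$ is linear in $n$~\cite[Section~5]{JLL20}: given $\alpha>0$, is there $\beta>0$ such that any two $\lceil\alpha n\rceil$-up-sets of $\Ss_n$ of measure at least $\alpha$ have an intersection of measure at least $\beta$? We know of no earlier progress on this question.

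One proof in~\cite{JLL20} applies the FKG inequality to the coordinatewise order on Lehmer codes, later studied as the middle order by Bouvel, Ferrari, and Tenner~\cite{BFT25}. Schwob~\cite{Sch26} showed that there is such a distributive lattice for every binary tree. His idea is to split a permutation into its small letters, its large letters, and their shuffle, which is a lower set of a rectangle, and to iterate along the tree. The FKG inequality for these lattices does not apply directly to $t$-up-sets, as each of them has cover relations exchanging the first and last entries.

In this paper we use this decomposition to answer the question in two stronger forms. We first prove that all $t$-up-sets, with $t\ge2$, satisfy
\[
\mu(A\cap B)\ \ge\ \mu(A)\mu(B)-C\,\frac{(\log t)^2}{t},
\]
where $C$ is an absolute constant (Theorem~\ref{thm:harris}). This gives the optimal value $\beta=\alpha^2-o(1)$ whenever $t$ tends to infinity, however slowly. The freedom to choose the tree is essential here: we lose control of one subtree, and we choose its letters so that they carry little of the covariance. We then prove that $\beta$ exists, and depends only on $\alpha$, for every $t\ge3$ (Theorem~\ref{thm:three}). Since it does not exist for $t=1$, the only value that we leave undecided is $t=2$.

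Section~\ref{sec:notations} fixes the notation and recalls the results that we use. Section~\ref{sec:average} shows that averaging over shuffles almost preserves monotonicity, and Section~\ref{sec:harris} deduces the first theorem. In Section~\ref{sec:rearrange} we use the small letters to rearrange the large ones, which leads to the second theorem in Section~\ref{sec:three}.

\section{Notations and preliminaries}
\label{sec:notations}

\subsection{Intermediate orders}
Permutations are written as words $w=w_1\cdots w_n$. A \defn{$t$-move} exchanges two letters $w_p<w_q$ with $p<q\le p+t$, and we write $v\le_tw$ if $w$ is obtained from $v$ by a sequence of $t$-moves. Thus $\le_1$ is the right weak order, and $\le_t$ is the Bruhat order for $t\ge n-1$. A function is \defn{$t$-increasing} if it is weakly increasing for $\le_t$, and a \defn{$t$-up-set} is a set with $t$-increasing indicator function. In~\cite{JLL20} moves remove inversions instead of creating them. Reversing all words translates one convention into the other.

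The \defn{mirror symmetry} reverses a word and replaces each letter $a$ by $n+1-a$. It maps $t$-moves to $t$-moves.

The uniform probability measure on any finite set is denoted by $\mu$, and expectations refer to it unless another law is specified. We write $x_+=\max(x,0)$. For an interval $J$ of letters, let $w_J$ be the subword of $w$ formed by the letters of $J$, and let $f_J=\E[f\mid w_J]$. We also view $f_J$ as a function on $\Ss_{|J|}$.

\subsection{Shuffles and middle orders}
Fix $1\le r\le n$, and call a letter \defn{small} if it is at most $r$ and \defn{large} otherwise. We identify $w\in\Ss_n$ with the triple $(\lambda,\sigma,\tau)$, where $\sigma$ and $\tau$ are the subwords of small and large letters, and the \defn{shuffle} $\lambda$ is obtained by replacing small letters by $0$ and large letters by $1$. When $w$ is uniform, these three components are independent and uniform.

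Let $h_\lambda(x)=\lambda_1+\dots+\lambda_x$, and write $\lambda\le\lambda'$ if $h_\lambda\le h_{\lambda'}$. This makes the set of shuffles a distributive lattice, that of lower sets of an $r\times(n-r)$ rectangle. Its covers replace a factor $01$ by $10$, so
\begin{equation}
\label{eq:weak}
\lambda\le\lambda'\implies(\lambda,\sigma,\tau)\le_1(\lambda',\sigma,\tau).
\end{equation}
The middle order of a binary tree~\cite[Section~3]{Sch26} is obtained by decomposing $\sigma$ and $\tau$ in the same way, as prescribed by the tree, and taking the product of the lattices of shuffles.

\subsection{Probabilistic tools}
The FKG inequality~\cite{FKG71} gives $\mu(\mathcal X\cap\mathcal Y)\ge\mu(\mathcal X)\mu(\mathcal Y)$ for all up-sets $\mathcal X,\mathcal Y$ of a finite distributive lattice.

Let $N$ be the number of marked objects in a sample of size $\ell$, drawn with or without replacement from a population in which a proportion $\rho$ is marked. The Chernoff--Hoeffding bounds (see~\cite{Hoe63} and~\cite[Section~2.1]{JLR00}) state that, for $\varepsilon>0$,
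\begin{equation}
\label{eq:chernoff}
\PP(N\le\rho\ell/2)\le e^{-\rho\ell/8}
\qquad\text{and}\qquad
\PP(N\ge(\rho+\varepsilon)\ell)\le e^{-2\varepsilon^2\ell}.
\end{equation}

\section{Averaging over shuffles}
\label{sec:average}

A short exchange in $\sigma$ becomes a long one in $w$ if it crosses a long run of large letters, and such runs occur in most permutations. We get around them by raising the shuffle twice: once to break up the runs, and once more to restore its distribution. Throughout this section we fix $r$ and an integer $c\ge0$ such that
\[
\theta:=\exp\Bigl(-\frac{(c+1)r}{8n}\Bigr)\le\frac14.
\]

\begin{defi}
The \defn{gaps} $g_0,\dots,g_r$ of a shuffle are defined by $\lambda=1^{g_0}01^{g_1}0\cdots01^{g_r}$. Let $z_i=g_0+\dots+g_{i-1}-ci$ for $1\le i\le r$. For $1\le p<q\le r$, we set
\[
E_{pq}=\Bigl\{\lambda:z_p=\max_{p\le i\le q}z_i\Bigr\},\qquad
E'_{pq}=\Bigl\{\lambda:z_q=\min_{p\le i\le q}z_i\Bigr\},
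\]
and we denote by $X_{pq}$ and $X'_{pq}$ the indicator functions of their complements. A shuffle is \defn{flat} on $[p,q]$ if $g_i\le c$ for all $p\le i<q$.
\end{defi}

The order on shuffles is the coordinatewise order on the sequences $z$. The gaps of a uniform shuffle form a uniform weak composition of $n-r$, so their law is invariant under permutations. The next lemma reverses the excursions of $z$, a classical device in the theory of random walks (\emph{cf.}~\cite[Chapter~XII]{Fel71}).

\begin{lem}
\label{lem:reversal}
There is a bijection $\lambda\mapsto\lambda'$ from $E_{pq}$ to $E'_{pq}$ such that, for each $\lambda$, some shuffle $\hat\lambda$ with $\lambda\le\hat\lambda\le\lambda'$ is flat on $[p,q]$.
\end{lem}
\begin{proof}
Let $\hat z_i=\max_{i\le l\le q}z_l$ for $p\le i\le q$, and $\hat z_i=z_i$ otherwise. We have $\hat z_p=z_p$, $\hat z_q=z_q$, and $0\le\hat z_i-\hat z_{i+1}\le c$ for $p\le i<q$. Hence $\hat z$ defines a shuffle $\hat\lambda\ge\lambda$ which is flat on $[p,q]$.

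Call $i\in[p,q]$ a contact if $\hat z_i=z_i$. If $i<i'$ are consecutive contacts and $i<l<i'$, then $z_l<\hat z_l=z_{i'}\le z_i$. We define $\lambda'$ by reversing the sequence $g_i,\dots,g_{i'-1}$ for each such pair. This does not change $z$ at the contacts, and for $i<l<i'$ it gives
\[
z'_l=z_i+z_{i'}-z_{i+i'-l}>z_i\ge\hat z_l.
\]
It follows that $\lambda'\ge\hat\lambda$ and $\lambda'\in E'_{pq}$. It also follows that the contacts are exactly the $i\in[p,q]$ such that $z'_i=\min_{p\le l\le i}z'_l$, so the map is injective. Finally, reversing the whole sequence $g_p,\dots,g_{q-1}$ shows that $|E_{pq}|=|E'_{pq}|$.
\end{proof}

For example, with $c=1$ the gaps $(0,0,3)$ become $(1,1,1)$ and then $(3,0,0)$, which gives the chain $0001110\le0101010\le0111000$. We now show that the exceptional shuffles are rare, and that a given function is correlated with few of the $X_{pq}$.

\begin{lem}
\label{lem:bessel}
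We have $\E X_{pq}=\E X'_{pq}\le2\theta$. Moreover, if $\varphi$ is a function on shuffles with $\Var\varphi\le1/4$, then for fixed $q$ and for fixed $p$ respectively,
\[
\sum_{p:\,p<q}\Cov(\varphi,X_{pq})_+^2\le\theta,\qquad
\sum_{q:\,q>p}\Cov(\varphi,X'_{pq})_+^2\le\theta.
\]
\end{lem}
\begin{proof}
Reversing the sequence of gaps exchanges the two families, so we only treat the first. We have $X_{pq}=1$ if and only if
\begin{equation}
\label{eq:overflow}
g_p+\dots+g_{p+\ell-1}>c\ell
\end{equation}
for some $1\le\ell\le q-p$. For given $\ell$, this has the same probability as $g_0+\dots+g_{\ell-1}>c\ell$. The latter implies that $(c+1)\ell<n$ and that the first $(c+1)\ell$ letters of $\lambda$ include fewer than $\ell$ zeros. Since $(c+1)r/n>2$, its probability is at most $\theta^\ell$ by~\eqref{eq:chernoff}. Summing over $\ell$ gives $\E X_{pq}\le2\theta$.

Let $p\le p'<q$, and let $U$ indicate that~\eqref{eq:overflow} holds for some $\ell\le p'-p$. Then $U$ is an increasing function of $(g_0,\dots,g_{p'-1})$ and $X_{p'q}$ is an increasing function of $(g_{p'},\dots,g_r)$. We claim that they are negatively correlated, an instance of negative association~\cite{JoPr83}. Given the sum $S$ of the first vector, the two vectors are independent uniform compositions. A uniform composition of $S$ is turned into a uniform composition of $S+1$ by incrementing its $i$-th part with probability proportional to $g_i+1$. Hence $\E[U\mid S]$ increases with $S$ while $\E[X_{p'q}\mid S]$ decreases, and the claim follows. As $U\le X_{pq}$, we obtain
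\[
\Cov(X_{pq},X_{p'q})\le\E[X_{pq}-U]\le\sum_{\ell>p'-p}\theta^\ell\le2\theta^{p'-p+1}.
\]
The matrix $(2\theta^{|p'-p|+1})$ has row sums at most $4\theta$, so $\Var(\sum_px_pX_{pq})\le4\theta\sum_px_p^2$ whenever all $x_p$ are nonnegative. Taking $x_p=\Cov(\varphi,X_{pq})_+$, the Cauchy--Schwarz inequality gives
\[
\sum_px_p^2=\Cov\Bigl(\varphi,\sum_px_pX_{pq}\Bigr)\le\Bigl(\theta\sum_px_p^2\Bigr)^{1/2}.\qedhere
\]
\end{proof}

\begin{prop}
\label{pr:average}
Let $s\ge1$, let $f:\Ss_n\to[0,1]$ be $s(c+1)$-increasing, and let $\varphi_\sigma(\lambda)$ be the average of $f(\lambda,\sigma,\tau)$ over $\tau$. If $\sigma'$ is obtained from $\sigma$ by $s$-moves involving only positions in $[p,q]$, then
\begin{align}
f_{[1,r]}(\sigma)-f_{[1,r]}(\sigma')&\le2\theta,\label{eq:drop1}\\
f_{[1,r]}(\sigma)-f_{[1,r]}(\sigma')&\le2\Cov(\varphi_\sigma,X_{pq})_++2\Cov(-\varphi_{\sigma'},X'_{pq})_+.\label{eq:drop2}
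\end{align}
\end{prop}
\begin{proof}
Let $\lambda\in E_{pq}$, and let $\hat\lambda,\lambda'$ be as in Lemma~\ref{lem:reversal}. By flatness and~\eqref{eq:weak},
\[
(\lambda,\sigma,\tau)\le_1(\hat\lambda,\sigma,\tau)\le_{s(c+1)}(\hat\lambda,\sigma',\tau)\le_1(\lambda',\sigma',\tau).
\]
Summing over $\lambda$ and $\tau$ yields $\E[\varphi_\sigma(1-X_{pq})]\le\E[\varphi_{\sigma'}(1-X'_{pq})]$. Since $\E\varphi_\sigma=f_{[1,r]}(\sigma)$ and $\E X_{pq}\le2\theta$, this implies~\eqref{eq:drop1}. The same inequality can be written as
\[
(1-\E X_{pq})(\E\varphi_\sigma-\E\varphi_{\sigma'})\le\Cov(\varphi_\sigma,X_{pq})-\Cov(\varphi_{\sigma'},X'_{pq}),
\]
which implies~\eqref{eq:drop2} because $\E X_{pq}\le1/2$.
\end{proof}

\begin{cor}
\label{cor:closure}
If $f:\Ss_n\to[0,1]$ is $s(c+1)$-increasing, there is an $s$-increasing function $\tilde f:\Ss_r\to[0,1]$ such that $|\tilde f-f_{[1,r]}|\le2\theta$.
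\end{cor}
\begin{proof}
Set $\tilde f(\sigma')=\max_{\sigma\le_s\sigma'}f_{[1,r]}(\sigma)$, and apply~\eqref{eq:drop1} with $[p,q]=[1,r]$.
\end{proof}

\section{An approximate Harris--Kleitman inequality}
\label{sec:harris}

We first follow a comb, that is, we remove the largest letters one at a time.

\begin{prop}
\label{pr:comb}
Let $f,g:\Ss_n\to[0,1]$ be $t$-increasing, and let $1\le k\le n$ be such that $\theta:=\exp(-tk/(8n))\le1/4$. Then
\[
\Cov(f,g)\ge\Cov(f_{[1,k]},g_{[1,k]})-4\sqrt{\theta\log(n/k)}.
\]
The same holds with $[n-k+1,n]$ in place of $[1,k]$.
\end{prop}
\begin{proof}
The second statement follows from the first by mirror symmetry. By orthogonality of martingale increments,
\begin{equation}
\label{eq:martingale}
\Cov(f,g)-\Cov(f_{[1,k]},g_{[1,k]})=\sum_{r=k+1}^n\E\Cov\bigl(f_{[1,r]},g_{[1,r]}\mid w_{[1,r-1]}\bigr).
\end{equation}
Fix $r>k$ and the word $w_{[1,r-1]}$. Let $\sigma^p$ be obtained by inserting $r$ at position $p$, and let $F(p)=f_{[1,r]}(\sigma^p)$ and $G(p)=g_{[1,r]}(\sigma^p)$. For $p<q$, the word $\sigma^p$ is obtained from $\sigma^q$ by $1$-moves inside $[p,q]$. Applying~\eqref{eq:drop2} with $s=1$ and $c=t-1$, we get
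\[
(F(q)-F(p))_+^2\le8\Cov(\varphi_{\sigma^q},X_{pq})_+^2+8\Cov(-\varphi_{\sigma^p},X'_{pq})_+^2.
\]
We sum the first term over $p$ with $q$ fixed, and the second over $q$ with $p$ fixed. Since $r>k$, Lemma~\ref{lem:bessel} gives $\sum_{p<q}(F(q)-F(p))_+^2\le16r\theta$, and the same bound holds for $G$. Using $ab\ge-(-a)_+|b|-(-b)_+|a|$ and the Cauchy--Schwarz inequality, we find
\begin{align*}
\Cov(F,G)&=\frac1{r^2}\sum_{p<q}(F(p)-F(q))(G(p)-G(q))\\
&\ge-4\sqrt{\theta/r}\,\bigl(\sqrt{\Var F}+\sqrt{\Var G}\bigr).
\end{align*}
By~\eqref{eq:martingale} with $g=f$, the expectations of $\Var F$ add up over $r$ to at most $\Var f\le1/4$, and likewise for $G$. As $\sum_{k<r\le n}1/r\le\log(n/k)$, a second application of the Cauchy--Schwarz inequality gives the result.
\end{proof}

A single comb is not enough, since $f$ and $g$ may depend mostly on the $k$ smallest letters. We use instead the trees which remove the letters above an interval $I$ one at a time, and then the letters below it.

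\begin{thm}
\label{thm:harris}
There is an absolute constant $C$ such that for all $n\ge1$ and $t\ge2$, any two $t$-up-sets $A,B\subset\Ss_n$ satisfy
\[
\mu(A\cap B)\ge\mu(A)\mu(B)-C\,\frac{(\log t)^2}t.
\]
\end{thm}
\begin{proof}
If $t\ge n$, then $A$ and $B$ are up-sets of the Bruhat order, and they are positively correlated by~\cite[Theorem~1]{JLL20}. We may thus assume that $n>t$ and, increasing $C$ if needed, that $t$ is large. Let $f$ and $g$ be the indicator functions of $A$ and $B$, and set
\[
c+1=\lceil16\log t\rceil,\qquad s=\Bigl\lfloor\frac t{c+1}\Bigr\rfloor,\qquad k=\Bigl\lceil\frac{24n\log t}s\Bigr\rceil,\qquad R=\Bigl\lfloor\frac n{2k}\Bigr\rfloor.
\]
We have $n/t\le k=O(n(\log t)^2/t)$, hence $R\ge1$ and $1/R=O((\log t)^2/t)$.

Let $I=[b-k+1,b]$ with $n/2\le b\le n$. Proposition~\ref{pr:comb}, with $\theta\le e^{-t/16}$, gives
\[
\Cov(f,g)\ge\Cov(f_{[1,b]},g_{[1,b]})-O(1/t).
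\]
By Corollary~\ref{cor:closure}, the functions $f_{[1,b]}$ and $g_{[1,b]}$ are within $2/t$ of $s$-increasing functions $\tilde f,\tilde g:\Ss_b\to[0,1]$. The second statement of Proposition~\ref{pr:comb} applies to these with $\theta\le t^{-3}$ and $\log(b/k)\le\log t$, so $\Cov(\tilde f,\tilde g)\ge\Cov(\tilde f_I,\tilde g_I)-O(1/t)$. Since $\tilde f_I$ and $\tilde g_I$ are within $2/t$ of $f_I$ and $g_I$, we obtain
\begin{equation}
\label{eq:block}
\Cov(f,g)\ge\Cov(f_I,g_I)-O(1/t).
\end{equation}

We can choose $R$ disjoint intervals $I$ of this form. Their subwords $w_I$ are independent, so the functions $f_I-\E f$ are the projections of $f-\E f$ on pairwise orthogonal subspaces. Hence $\sum_I\Var f_I\le\Var f\le1/4$, and similarly for $g$. It follows that $\sum_I|\Cov(f_I,g_I)|\le1/4$, so one of the intervals satisfies $\Cov(f_I,g_I)\ge-1/(4R)$. We conclude by~\eqref{eq:block}.
\end{proof}

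\section{Rearranging the large letters}
\label{sec:rearrange}

Theorem~\ref{thm:harris} says nothing when $t$ is fixed and the sets are small. We now take $t=3$ and split the letters only once, in the middle. In this section there are $r$ small letters and $m=n-r$ large letters, with $|r-m|\le1$. For a $3$-up-set $A$, we set
\[
F_A(\sigma,\tau)=\mu\{\lambda:(\lambda,\sigma,\tau)\in A\}.
\]
Our aim is to show that $F_A$ stays bounded below under certain rearrangements of $\tau$, which need not go up in the Bruhat order.

\subsection{Small letters as carriers}

\begin{defi}
Let $\tau$ and $\tau^*$ be two arrangements of the same $m$ letters. Their \defn{code} is the sequence $(d_i)$, where $d_i$ is the number of letters which follow $\tau_i$ in $\tau$ and precede it in $\tau^*$. With $D(y)=\max\{d_i:\min(i,m+1-i)\le y\}$, their \defn{energy} is
\[
\En(\tau,\tau^*)=\sum_{j\ge0}2^{-j}D(2^j)^2.
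\]
\end{defi}

Note that $D(y)\le\sqrt{2y\,\En(\tau,\tau^*)}$ for $y\ge1$. The energy is not symmetric: moving one letter to the left has energy at most $2$, whatever the distance.

\begin{defi}
For a shuffle $\lambda$, let $p_i$ be the position of its $i$-th one, and let $b_i=p_i-i$ be the number of zeros before it. The \defn{backlog} of $\lambda$ at $i$ is
\[
Q_i=\max_{i\le k\le m}\bigl(\lfloor(k-i)/2\rfloor-(b_k-b_i)\bigr)\ge0.
\]
We write $p'_i$ and $b'_i$ for the corresponding quantities of a shuffle $\lambda'$.
\end{defi}

If $a$ is small and $x,y,z$ are large, then
\begin{equation}
\label{eq:moves}
ax\to xa,\qquad axy\to yxa,\qquad axyz\to zxya
\end{equation}
are $3$-moves, whatever the relative order of $x,y,z$. A small letter travelling to the right can thus reorder the large letters that it crosses.

\begin{lem}
\label{lem:carry}
Let $(d_i)$ be the code of $(\tau,\tau^*)$, and let $\lambda\le\lambda'$. If $p'_{i+d_i}<p_i-Q_i$ for all $i$ such that $d_i>0$, then $(\lambda,\sigma,\tau)\le_3(\lambda',\sigma,\tau^*)$ for all $\sigma$.
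\end{lem}
\begin{proof}
Let $\phi(i)=b_i-Q_i=\min_{k\ge i}(b_k-\lfloor(k-i)/2\rfloor)$. We have $\phi(i)\le\phi(i+1)$ and $\phi(i)<\phi(i+2)$, and the hypothesis reads $b'_{i+d_i}<\phi(i)-d_i$.

Insertion sort transforms $\tau$ into $\tau^*$ as follows: for $i=m,\dots,1$, and for $e=1,\dots,d_i$, exchange the letters in places $i+e-1$ and $i+e$. We call this exchange the step $(i,e)$, and we give it the level $\phi(i)-e$. Suppose that $(i,e)$ comes before $(i',e')$ and that $|(i+e)-(i'+e')|\le1$. Then $i'\le i$ and $e'\ge e$, so the second level is at most the first. All other pairs of steps commute. We can therefore perform the steps by decreasing level, keeping their original order within each level.

Consider the steps of level $j$. Those with a given $e$ share the same value $\phi(i)$, so there are at most two of them, with consecutive values of $i$. Together they act on a block of consecutive letters as $xy\to yx$ or $xyz\to zxy$. If two steps $(i,e)$ and $(i',e')$ of level $j$ have $e<e'$, then $\phi(i)<\phi(i')$, so $i<i'$ and $i'+e'\ge i+e+2$. The blocks of level $j$ are thus disjoint.

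We now move the small letters to their places in $\lambda'$, from the last one to the first. The $j$-th small letter has to cross the $k$-th large letter exactly when $b'_k<j\le b_k$, and these letters immediately follow it when its turn comes. For a step $(i,e)$ of level $j$ and $k\in\{i+e-1,i+e\}$, we have
\[
b'_k\le b'_{i+d_i}<\phi(i)-d_i\le j<\phi(i)\le b_i\le b_k.
\]
Hence all levels lie in $[1,r]$, and the $j$-th small letter crosses all blocks of level $j$. Using the moves~\eqref{eq:moves}, it performs the steps of level $j$ on its way.
\end{proof}

\subsection{Raising a set of shuffles}
To apply Lemma~\ref{lem:carry} we must raise shuffles without losing too much measure. The following lemma is a discrete analogue of the Cameron--Martin theorem.

\begin{lem}
\label{lem:raise}
Let $n\ge4$, and let $\mathcal X$ be a set of shuffles with $\mu(\mathcal X)\ge\gamma$. Let $\mathcal J$ be a set of integers $j\ge1$ such that $2^j\le n/2$, and let $(k_j)_{j\in\mathcal J}$ satisfy $1\le k_j\le2^j/16$ and $\sum_j4/k_j\le\gamma/2$. Let $\mathcal Y$ be the set of shuffles $\lambda'$ for which there is $\lambda\in\mathcal X$ with $\lambda\le\lambda'$ and
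\[
h_{\lambda'}(x)\ge h_\lambda(x)+k_j\qquad\text{for all $j\in\mathcal J$ and $2^j\le x\le n-2^j$.}
\]
Then $\mu(\mathcal Y)\ge\frac{\gamma^2}4\exp\bigl(-128\sum_j2^{-j}k_j^2\bigr)$.
\end{lem}
\begin{proof}
For $j\in\mathcal J$ and $2^{j-1}<p\le2^j$, let $\rho_p=16k_j/2^j$. Take a uniform shuffle $\lambda$. Independently for each such $p$, if $(\lambda_p,\lambda_{n+1-p})=(0,1)$, exchange these two letters with probability $\rho_p$. Let $\lambda'$ be the result, and let $N_j$ be the number of exchanges with $2^{j-1}<p\le2^j$. An exchange raises $h_\lambda$ by $1$ on $[p,n-p]$, so $\lambda'\in\mathcal Y$ as soon as $\lambda\in\mathcal X$ and $N_j\ge k_j$ for all $j$.

A given pair equals $(0,1)$ with probability $\pi=\frac{rm}{n(n-1)}\ge\frac14$, so $\E N_j\ge2k_j$. Since $(r-1)(m-1)/(rm)\le(n-2)^2/n^2$, two given pairs both equal $(0,1)$ with probability
\[
\frac{r(r-1)m(m-1)}{n(n-1)(n-2)(n-3)}\le\frac{(n-1)(n-2)}{n(n-3)}\,\pi^2\le\Bigl(1+\frac2n\Bigr)\pi^2.
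\]
Hence $\Var N_j\le\E N_j+\frac2n(\E N_j)^2\le2\E N_j$, and Chebyshev's inequality gives $\PP(N_j<k_j)\le4/k_j$. It follows that $\PP(\lambda'\in\mathcal Y)\ge\gamma/2$.

The law of $\lambda'$ has density $\prod_p\bigl(1+\rho_p(\lambda'_p-\lambda'_{n+1-p})\bigr)$ with respect to $\mu$. Under $\mu$, given the sum of each pair, the pairs of sum $1$ have independent uniform orientations. The mean square of the density is therefore at most $\prod_p(1+\rho_p^2)\le\exp(128\sum_j2^{-j}k_j^2)$. We conclude by the Cauchy--Schwarz inequality.
\end{proof}

Few small letters are available near the beginning of a word, so we treat its first letters by sorting them. Let $\sort_M(\tau)$ be obtained from $\tau$ by putting its first $M$ letters in decreasing order.

\begin{prop}
\label{pr:transfer}
For all $\gamma,K>0$ there exist $\gamma'>0$ and integers $M,n_0$ with the following property. If $n\ge n_0$ and $A\subset\Ss_n$ is a $3$-up-set, then
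\[
F_A(\sigma,\tau)\ge\gamma\ \text{ and }\ \En(\tau,\tau^*)\le K\quad\implies\quad F_A(\sigma,\sort_M(\tau^*))\ge\gamma'.
\]
\end{prop}
\begin{proof}
All constants below depend only on $\gamma$ and $K$. For a position $x$, we write $\bar x=\min(x,n+1-x)$.

We first bound the backlog. Call $\lambda$ regular if for all $1\le x\le n$, every factor $\lambda_{x+1}\cdots\lambda_{x+\ell}$ with $\ell\ge L\bar x^{1/4}$ contains fewer than $2\ell/3$ ones. For $n\ge6$ we have $m/n\le7/12$, so by~\eqref{eq:chernoff} the other shuffles have measure at most $2\sum_{y\ge1}\sum_{\ell\ge Ly^{1/4}}e^{-\ell/72}$. We choose $L\ge1$ so that this is at most $\gamma/2$. If $Q_i>0$ and the maximum defining it is attained at $k$, the factor $\lambda_{p_i+1}\cdots\lambda_{p_k}$ has length at least $2Q_i$, and at least two thirds of its letters are ones. Hence regular shuffles satisfy
\begin{equation}
\label{eq:backlog}
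Q_i\le L\,\bar p_i^{\,1/4}\qquad\text{for all $i$.}
\end{equation}
Let $\mathcal X$ be the set of regular $\lambda$ such that $(\lambda,\sigma,\tau)\in A$. It has measure at least $\gamma/2$.

We next raise $\mathcal X$. Let $(d_i)$ and $D$ be associated with $(\tau,\tau^*)$, and set
\[
k_j=D(2^{j+2})+\lceil L\,2^{(j+2)/4}\rceil+1.
\]
We have $\sum_{j\ge1}2^{-j}k_j^2\le K'$ for some constant $K'$, so $2^{j/4}\le k_j\le\sqrt{K'2^j}$. There is thus a constant $j_0\ge1$ such that $k_j\le2^j/16$ for $j\ge j_0$ and $\sum_{j\ge j_0}4/k_j\le\gamma/4$. Lemma~\ref{lem:raise} with $\mathcal J=\{j\ge j_0:2^j\le n/2\}$ provides an up-set $\mathcal Y$ of shuffles, of measure at least $\gamma^2e^{-128K'}/16$.

Choose an integer $M_0\ge2^{j_0+1}$ such that $Ly^{1/4}+1\le y/2$ for all $y\ge M_0$, and an integer $M\ge2M_0+\sqrt{2KM_0}$. Let $n_0=4M$. The shuffles which begin with $M$ ones and end with $M$ zeros form an up-set $\mathcal U$ of measure at least $16^{-M}$. By the FKG inequality,
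\[
\mu(\mathcal Y\cap\mathcal U)\ge\gamma':=16^{-M-1}\gamma^2e^{-128K'}.
\]
It remains to show that $(\lambda',\sigma,\sort_M(\tau^*))\in A$ for all $\lambda'\in\mathcal Y\cap\mathcal U$.

Let $\lambda\in\mathcal X$ be as in the definition of $\mathcal Y$. We claim that $p'_{i+d_i}<p_i-Q_i$ for all $i>M_0$. If $\bar p_i<M_0$, then $p_i>n+1-M_0$, because $p_i\ge i$. By~\eqref{eq:backlog} we get $p_i-Q_i>n-M\ge p'_m$, as required. If $\bar p_i\ge M_0$, let $x=p_i-Q_i-1$. By~\eqref{eq:backlog},
\[
\min(x,n-x)\ge\bar p_i-Q_i-1\ge\bar p_i/2\ge2^{j_0}.
\]
The largest $j$ such that $2^j\le\min(x,n-x)$ therefore belongs to $\mathcal J$, and it satisfies $\min(i,m+1-i)\le\bar p_i<2^{j+2}$. Hence $k_j\ge d_i+Q_i+1$. Since $h_\lambda(x)\ge i-Q_i-1$, we obtain $h_{\lambda'}(x)\ge i+d_i$, that is, $p'_{i+d_i}\le x$. This proves the claim.

Let $\tau^\circ$ be obtained from $\tau$ by keeping its first $M_0$ letters in place and ordering the others as in $\tau^*$. The code of $(\tau,\tau^\circ)$ is $0$ for $i\le M_0$ and $d_i$ for $i>M_0$, so $(\lambda',\sigma,\tau^\circ)\in A$ by Lemma~\ref{lem:carry}. For $i\le M_0$, the place of $\tau_i$ in $\tau^*$ is at most $i+d_i\le M_0+\sqrt{2KM_0}\le M$. The words $\tau^\circ$ and $\tau^*$ thus agree after their first $M$ letters. As $\lambda'$ begins with $M$ ones, we can sort these letters by $1$-moves, and we reach $(\lambda',\sigma,\sort_M(\tau^*))$.
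\end{proof}

\section{Intersections of $3$-up-sets}
\label{sec:three}

We now show that many arrangements can be reached with bounded energy from both of two given dense sets. No monotonicity is needed for this. The proof uses the sequential coupling introduced by Marton~\cite{Mar86} to prove concentration of measure.

\begin{prop}
\label{pr:coupling}
For all $0<\alpha\le1$ there exist $K,\delta>0$ with the following property. Let $\Omega$ be the set of pairs $\pi=(\pi_1,\pi_2)$ of arrangements of two disjoint nonempty finite alphabets, and let $\mathcal X,\mathcal X'\subset\Omega$ have measure at least $\alpha$. Let $\mathcal Z$ be the set of $\pi^*\in\Omega$ for which there are $\pi\in\mathcal X$ and $\pi'\in\mathcal X'$ with
\[
\En(\pi_e,\pi^*_e)\le K\quad\text{and}\quad\En(\pi'_e,\pi^*_e)\le K\qquad\text{for $e=1,2$.}
\]
Then $\mu(\mathcal Z)\ge\delta$.
\end{prop}
\begin{proof}
Number the letters of the two alphabets from $1$ to $n$. Almost every $y\in[0,1]^n$ defines an element of $\Omega$, by listing the letters $v$ of each alphabet in increasing order of $y_v$. This sends the Lebesgue measure to $\mu$, and we identify subsets of $\Omega$ with their preimages. We write $\|\cdot\|$ for the norm of $L^2([0,1])$.

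\emph{The coupling.} Let $Y$ be a random point with density proportional to $\psi=\mathbf 1_{\mathcal X}+\alpha/10$. This density is at most $2/\alpha$, and $\PP(Y\notin\mathcal X)\le1/10$. Let $\psi_v$ be the average of $\psi$ over the coordinates after $v$. Given $Y_1,\dots,Y_{v-1}$, the coordinate $Y_v$ has density $u_v=\psi_v/\psi_{v-1}$. Since $\psi_{v-1}\ge\alpha/10$ and the differences $\psi_v-\psi_{v-1}$ are orthogonal,
\begin{equation}
\label{eq:K0}
\E\sum_v\|u_v-1\|^2\le\frac2\alpha\cdot\frac{100}{\alpha^2}\sum_v\int(\psi_v-\psi_{v-1})^2\le\frac{50}{\alpha^3}=:K_0.
\end{equation}
Define $Y'$ and $u'_v$ from $\mathcal X'$ in the same way. We draw the pairs $(Y_v,Y'_v)$ successively. Given the previous pairs, with probability $\int\min(u_v,u'_v)$ we take $Y_v=Y'_v$, with density proportional to $\min(u_v,u'_v)$. Otherwise we draw them independently, with densities proportional to $(u_v-u'_v)_+$ and $(u'_v-u_v)_+$. Then $Y$ and $Y'$ have the prescribed laws. We set $Y^*_v=\min(Y_v,Y'_v)$.

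\emph{The law of $Y^*$.} The density $u^*_v$ of $Y^*_v$ given the previous pairs lies between $\min(u_v,u'_v)$ and $\min(u_v,u'_v)+|u_v-u'_v|=\max(u_v,u'_v)$. Hence
\[
\int u^*_v\log u^*_v\le\|u^*_v-1\|^2\le\|u_v-1\|^2+\|u'_v-1\|^2.
\]
By the chain rule and the convexity of relative entropy, the law of $Y^*$ has relative entropy at most $2K_0$ with respect to the Lebesgue measure. This entropy is at least $\PP(Y^*\in\mathcal Z)\log(1/\mu(\mathcal Z))-\log2$. It is thus enough to find $K$ such that $\PP(Y^*\in\mathcal Z)\ge1/2$, and we can then take $\delta=e^{-4K_0}/4$.

\emph{Counting disagreements.} Consider one of the alphabets, of size $m$, and let $T_j=\{x\in[0,1]:\min(x,1-x)\le2^j/m\}$ for $j\ge0$. Let $Z_j$ be the number of its letters $v$ such that $Y_v\ne Y'_v$ and at least one of $Y_v,Y'_v$ lies in $T_j$. The probability $s_{vj}$ that $v$ is counted, given the previous pairs, is at most $\int_{T_j}|u_v-u'_v|$. With $S_j=\sum_vs_{vj}$, the difference $Z_j-S_j$ is a sum of martingale increments, and its second moment is at most $\E S_j$. Therefore
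\[
\E Z_j^2\le2\E S_j+2\E S_j^2\le1+3\E S_j^2\le1+3m\,\E\sum_vs_{vj}^2.
\]
For $\chi\in L^2([0,1])$, let $\chi_l$ be its restriction to $T_l\setminus T_{l-1}$, with $T_{-1}=\emptyset$. Since $T_l$ has measure at most $2^{l+1}/m$, we have $\sqrt{m2^{-j}}\int_{T_j}|\chi|\le\sqrt2\sum_{l\le j}2^{(l-j)/2}\|\chi_l\|$. Young's convolution inequality then gives the Hardy inequality
\[
\sum_{j\ge0}m2^{-j}\Bigl(\int_{T_j}|\chi|\Bigr)^2\le24\|\chi\|^2.
\]
We apply it to $\chi=u_v-u'_v$. As $\E\sum_v\|u_v-u'_v\|^2\le4K_0$ by~\eqref{eq:K0}, we get
\begin{equation}
\label{eq:K1}
\E\sum_{j\ge0}2^{-j}Z_j^2\le2+288K_0=:K_1.
\end{equation}

\emph{Bounding the energy.} Let $c\ge1$ be an integer. By~\eqref{eq:chernoff}, the $i$-th smallest of $m$ independent uniform points exceeds $2^ci/m$ with probability at most $\exp(-2^ci/8)$, and similarly at the other end of $[0,1]$. Since $Y$ and $Y'$ have densities at most $2/\alpha$, we can choose $c$, depending only on $\alpha$, so that the following holds with probability at least $9/10$: for both alphabets and for both $Y$ and $Y'$, the $i$-th smallest coordinate lies in $T_{j+c}$ whenever $\min(i,m+1-i)\le2^j$.

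Assume this, and let $\tau$ and $\tau^*$ be the arrangements of one alphabet defined by $Y$ and $Y^*$. Let $v=\tau_i$ with $\min(i,m+1-i)\le2^j$, so that $Y_v\in T_{j+c}$. A letter $a$ counted by $d_i$ satisfies $Y_a>Y_v$ and $Y^*_a<Y^*_v\le Y_v$, hence $Y'_a<Y_v<Y_a$. One of $Y_a$ and $Y'_a$ then lies in $T_{j+c}$, so $d_i\le Z_{j+c}$. It follows that $\En(\tau,\tau^*)\le2^c\sum_j2^{-j}Z_j^2$, and the same holds with $Y'$ in place of $Y$.

By~\eqref{eq:K1} and Markov's inequality, with probability at least $9/10$ we have $\sum_j2^{-j}Z_j^2\le20K_1$ for both alphabets. Taking $K=20\cdot2^cK_1$, and accounting for the events $Y\notin\mathcal X$ and $Y'\notin\mathcal X'$, we conclude that $\PP(Y^*\in\mathcal Z)\ge6/10$.
\end{proof}

We can now apply the FKG inequality in the lattice of shuffles.

\begin{thm}
\label{thm:three}
For all $0<\alpha\le1$ there is $\beta>0$ such that for all $n\ge1$ and $t\ge3$, any two $t$-up-sets $A,B\subset\Ss_n$ of measure at least $\alpha$ satisfy $\mu(A\cap B)\ge\beta$.
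\end{thm}
\begin{proof}
Both sets are $3$-up-sets. They both contain $n\cdots21$, so we may assume that $n$ is larger than any given function of $\alpha$. Take $r=\lfloor n/2\rfloor$. Since $\E F_A\ge\alpha$ and $F_A\le1$, the set $\mathcal X$ of pairs $(\sigma,\tau)$ with $F_A(\sigma,\tau)\ge\alpha/2$ has measure at least $\alpha/2$. We define $\mathcal X'$ from $B$ in the same way.

We apply Proposition~\ref{pr:coupling} to these sets, reading $\sigma$ from right to left. We obtain constants $K,\delta$ and a set $\mathcal Z$ of pairs $(\sigma^*,\tau^*)$ of measure at least $\delta$. Let $\gamma_1,M_1$ be given by Proposition~\ref{pr:transfer} for $(\alpha/2,K)$, and let $\gamma_2,M_2$ be given by it for $(\gamma_1,K)$. Write $\tau^\sharp=\sort_{M_1}(\tau^*)$, and let $\sigma^\sharp$ be obtained from $\sigma^*$ by putting its last $M_2$ letters in decreasing order.

Let $(\sigma^*,\tau^*)\in\mathcal Z$, and let $(\sigma,\tau)\in\mathcal X$ be as in the definition of $\mathcal Z$. Proposition~\ref{pr:transfer} gives $F_A(\sigma,\tau^\sharp)\ge\gamma_1$. The mirror symmetry turns the small letters, read from right to left, into the large letters, so a second application gives $F_A(\sigma^\sharp,\tau^\sharp)\ge\gamma_2$. Similarly $F_B(\sigma^\sharp,\tau^\sharp)\ge\gamma_2$. The map $(\sigma^*,\tau^*)\mapsto(\sigma^\sharp,\tau^\sharp)$ is at most $M_1!\,M_2!$-to-one, so $F_AF_B\ge\gamma_2^2$ on a set of measure at least $\delta/(M_1!\,M_2!)$.

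For fixed $(\sigma,\tau)$, the shuffles giving an element of $A$ form an up-set by~\eqref{eq:weak}, and so do those giving an element of $B$. The FKG inequality yields
\[
\mu(A\cap B)\ge\E[F_AF_B]\ge\frac{\delta\,\gamma_2^2}{M_1!\,M_2!}.\qedhere
\]
\end{proof}

Together, the two theorems answer the question of~\cite{JLL20} and identify the best constant.

\begin{cor}
Let $0<\alpha<1$, and let $\beta_n$ be the least measure of the intersection of two $\lceil\alpha n\rceil$-up-sets of $\Ss_n$ of measure at least $\alpha$. Then $\inf_n\beta_n>0$ and $\lim_{n\to\infty}\beta_n=\alpha^2$.
\end{cor}
\begin{proof}
We have $\beta_n\ge1/n!$, and Theorem~\ref{thm:three} applies for $n>2/\alpha$. Theorem~\ref{thm:harris} gives $\beta_n\ge\alpha^2-o(1)$. Conversely, $\{w:w_1>n-\lceil\alpha n\rceil\}$ and $\{w:w_n\le\lceil\alpha n\rceil\}$ are up-sets of the Bruhat order of measure at least $\alpha$, and their intersection has measure $\alpha^2+o(1)$.
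\end{proof}

\section{Perspectives}

Theorem~\ref{thm:three} fails for $t=1$ by~\cite[Theorem~2]{JLL20}, and we do not know whether it holds for $t=2$. With $2$-moves, a small letter carries a large letter past only one other large letter. The analogue of the backlog is then governed by a random walk without drift, and~\eqref{eq:backlog} no longer holds. We also do not know the true size of the error term in Theorem~\ref{thm:harris}. In particular, our results do not exclude that $t$-up-sets are exactly positively correlated for some fixed $t$.

\end{document}
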